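\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\card}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\title[Arrangements of homothets: a short proof]{Arrangements of homothets of a
convex body:\\ a short proof of the upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nasz\'odi, Pach and Swanepoel (2017) used a packing number of a
$d$-dimensional convex body $K$ to bound the size of a family of pairwise
intersecting homothets of $K$ in which no member has the reference point of
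another in its interior. We give a short proof of their theorem, for symmetric
and non-symmetric bodies alike, by one substitution and the pigeonhole
principle. The proof also sharpens the theorem. It removes the factor $\log d$
when $K$ is centrally symmetric, and in general the factor in front of the
packing number no longer depends on the reference point.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $K$ is a \emph{convex body} in $\R^d$, that is, a compact convex set
with interior points. We call it \emph{$o$-symmetric} if $K=-K$. Its
\emph{homothets} are the sets $v+\lambda K$ with $v\in\R^d$ and $\lambda>0$.
Logarithms are natural.

Following L.~Fejes T\'oth \cite{FT65}, a family of homothets of an
$o$-symmetric body $K$ is a \emph{Minkowski arrangement} if the center of each
member lies outside the interiors of all the others. Let $\kappa(K)$ be the
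maximum size of such a family in which every two members meet. The work of
F\"uredi and Loeb \cite{FL94} on the Besicovitch covering theorem gives
$\kappa(K)\leq 5^d$, and the cube has $\kappa=3^d$. Nasz\'odi, Pach and Swanepoel
\cite[Theorem~1]{NPS17} found the correct base of the exponential by proving
$\kappa(K)=O(3^d d\log d)$. We obtain their bound in the following form.

\begin{thm}\label{thm:sym}
Every $o$-symmetric convex body $K$ in $\R^d$ satisfies
$\kappa(K)\leq 2d\cdot 3^d$.
\end{thm}

Smaller bounds are known for symmetric bodies: Polyanskii \cite{P17} proved
$3^{d+1}$, and Nasz\'odi and Swanepoel \cite{NS18} proved $2\cdot3^d$. We do not
improve on these. Our aim is a simpler proof of the theorem of \cite{NPS17} in
its full generality, in which $K$ need not have a center.

\begin{defn}
Fix $p\in\inter K$, and call $v+\lambda p$ the \emph{reference point} of the
homothet $v+\lambda K$.\footnote{In \cite{NPS17} this point is printed as $v+p$.
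The upper bound there is proved for $p=o$, where the two expressions agree.}
A \emph{Minkowski arrangement with respect to $p$} is a family of homothets of
$K$ in which the reference point of each member lies outside the interiors of
all the others. The maximum size of such a family in which every two members
meet is denoted by $\kappa(K,p)$.
\end{defn}

Note that $\kappa(K,p)=\kappa(K-p,o)$. The strict arrangements of \cite{NPS17},
in which reference points must also avoid the boundaries of the other members,
are a special case. Hence all our bounds hold for them too.

\begin{defn}
For $p\in\inter K$, let $\theta(K,p)$ be the least $\theta>0$ with
$p-K\subseteq\theta(K-p)$. Let $s(K)$ be the least $s>0$ such that some
translate of $sK$ contains $-K$. This is \emph{Minkowski's measure of
asymmetry}.
\end{defn}

\begin{thm}\label{thm:nonsym}
For every convex body $K$ in $\R^d$ and every $p\in\inter K$,
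\[
\kappa(K,p)\leq\left(\frac32\right)^d
\frac{\vol(K-K)}{\vol((K-p)\cap(p-K))}\cdot 2(d+3)\log(1+s(K)).
\]
For the centroid $c$ of $K$ we have
\[
\kappa(K,c)\leq 3^d\binom{2d}{d}\cdot 2(d+3)\log(d+1).
\]
\end{thm}

This contains \cite[Theorem~2]{NPS17}, whose first bound has
$\log d+\log\theta(K,p)$ in place of $\log(1+s(K))$; see \eqref{eq:compare}
below. Both theorems follow from Theorem~\ref{thm:main}, which strengthens the
main result of \cite{NPS17}.

The proof in \cite{NPS17} sorts the homothets by their ratios into many narrow
classes and one unbounded class. The unbounded class needs its own argument, by
radial projection and a non-symmetric ``bow-and-arrow'' inequality, and the
threshold for this class has to be balanced against the resulting error. The
proofs in \cite{P17,NS18} lift the arrangement to $\R^{d+1}$, and build a slab
for each pair of members from a supporting hyperplane and Helly's theorem on the
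line. They apply only to symmetric bodies.

We stay in $\R^d$ and treat all members in the same way. In the symmetric case
the argument runs as follows. Let the smallest member be $K$ itself, and divide
each center $v_i$ and each ratio $\lambda_i$ by $\lambda_i+1$. The new ratios
$\rho_i$ lie in $[\frac12,1)$. By the triangle inequality, the distance between
two new centers is at least $\min\{\rho_i,\rho_j\}$ and at most
$2\max\{\rho_i,\rho_j\}$. So the new centers split into $d$ sets, in each of
which the largest distance is at most $2+2/d$ times the smallest. Each of these
sets has at most $(3+2/d)^d$ points. In the general case we divide by
$\lambda_i+s(K)$ instead.

Several ingredients come from earlier work. Normalizing by the smallest member
and pulling the centers toward it goes back to \cite{FL94}, and identity
\eqref{eq:id1} below is the computation behind the bow-and-arrow inequality of
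\cite{FL94,NPS17}. The partition along a geometric progression and the volume
estimate of Lemma~\ref{lem:volume} are from \cite{NPS17}. Our substitution is a
projective map of the pairs $(v,\lambda)$, as is the lifting
$(v/\lambda,1/\lambda)$ of \cite{P17,NS18}, which originates in \cite{N06}. What
we add is the shift by $s(K)$ in the denominator, and the resulting pair of
estimates \eqref{eq:lower} and \eqref{eq:upper}, valid for any two members
whatever their ratios.

Section~\ref{sec:packing} introduces the packing number and states
Theorem~\ref{thm:main}. All proofs are in Section~\ref{sec:proofs}. The lower
bounds of \cite{NPS17} are separate results, which we do not discuss.

\section{Packing numbers and asymmetry}\label{sec:packing}

Suppose that $o\in\inter K$, and write
$\norm{x}_K=\inf\{t>0:x\in tK\}$. This function is positively homogeneous and
satisfies the triangle inequality. It is at most $1$ exactly on $K$, and less
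than $1$ exactly on $\inter K$. We use the two $o$-symmetric bodies
\[
L=K\cap-K\qquad\text{and}\qquad D=\tfrac12(K-K).
\]
Clearly $L\subseteq D$ and $\norm{x}_L\geq\norm{x}_K$. If $K$ is $o$-symmetric,
then $L=D=K$.

\begin{defn}[\cite{NPS17}]
For $\lambda>0$, the \emph{packing number} $P(K,\lambda)$ is the maximum size of
a finite set $T\subset\R^d$ for which there is an $r>0$ such that
\[
\norm{x-y}_L\geq r\quad\text{and}\quad\norm{x-y}_D\leq\lambda r
\qquad\text{for all distinct }x,y\in T.
\]
\end{defn}

The next estimate is \cite[Lemma~7]{NPS17}. We include its short proof in
Section~\ref{sec:proofs}.

\begin{lem}\label{lem:volume}
$P(K,\lambda)\leq(\lambda+1)^d\vol(D)/\vol(L)$.
\end{lem}

To estimate $s(K)$ we use a classical fact (see \cite[\S34]{BF34}).

\begin{lem}[Minkowski, Radon]\label{lem:centroid}
If $c$ is the centroid of a convex body $K$ in $\R^d$, then
$c-K\subseteq d(K-c)$.
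\end{lem}

The quantity $s(K)$ is invariant under translation, is at least $1$, and equals
$1$ if $K$ is $o$-symmetric. By the definitions, $s(K)\leq\theta(K,p)$ for every
$p\in\inter K$, and so $s(K)\leq d$ by Lemma~\ref{lem:centroid}. Consequently,
for $d\geq2$,
\begin{equation}\label{eq:compare}
\log(1+s(K))\leq\log d+\log\theta(K,p)
\quad\text{and}\quad
\log(1+s(K))\leq\log(d+1)\leq2\log d.
\end{equation}

We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $K$ be a convex body in $\R^d$ with $o\in\inter K$, and let $\eps>0$. Then
\begin{equation}\label{eq:main}
\kappa(K,o)\leq
\left\lceil\frac{\log(1+s(K))}{\log(1+\eps)}\right\rceil P(K,2(1+\eps)).
\end{equation}
In particular,
\begin{equation}\label{eq:general}
\kappa(K,o)\leq P\left(K,2(1+\tfrac1d)\right)(d+3)\log(1+s(K)),
\end{equation}
and if $K$ is $o$-symmetric, then
\begin{equation}\label{eq:symmetric}
\kappa(K)\leq P\left(K,2(1+\tfrac1d)\right)d.
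\end{equation}
\end{thm}

The main result of Nasz\'odi, Pach and Swanepoel \cite[Theorem~8]{NPS17} is
\eqref{eq:general} with the factor $(d+O(1))(\log d+\log\theta(K,o))$ after the
packing number, and with the factor $(2d+O(1))\log d$ when $o$ is the centroid.
Both statements follow from \eqref{eq:general} and \eqref{eq:compare}, and the
second now holds for every reference point. Their symmetric version
\cite[Theorem~5]{NPS17} is \eqref{eq:symmetric} with $(d+O(1))\log d$ in place
of the factor~$d$.

\section{\texorpdfstring{Bounding $\kappa$ by a packing number}{Bounding kappa
by a packing number}}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:volume}]
Take $T$ as in the definition of $P(K,\lambda)$, scaled so that $r=1$. The
convex body $Q=\conv T+\frac12L$ contains the sets $x+\frac12L$, $x\in T$, whose
interiors are disjoint. Also,
$Q-Q=\conv(T-T)+L\subseteq(\lambda+1)D$. The Brunn--Minkowski inequality
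\cite[Theorem~7.1.1]{Sch14} gives $2^d\vol(Q)\leq\vol(Q-Q)$, and so
\[
\card{T}\vol(L)\leq2^d\vol(Q)\leq(\lambda+1)^d\vol(D).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $s=s(K)$, and choose $w$ with $-(w+K)\subseteq sK$. Let
$v_i+\lambda_iK$, $i=1,\dots,m$, be pairwise intersecting homothets that form a
Minkowski arrangement with respect to $o$, numbered so that
$\lambda_1\leq\dots\leq\lambda_m$. After scaling and translating the whole
family, $\lambda_1=1$ and $v_1=w$. Every member meets $w+K$, so
$-v_i\in\lambda_iK-(w+K)\subseteq(\lambda_i+s)K$. Therefore
\[
x_i:=\frac{-v_i}{\lambda_i+s}\in K
\qquad\text{and}\qquad
\rho_i:=\frac{\lambda_i}{\lambda_i+s}\in\Bigl[\frac1{1+s},1\Bigr).
\]
For $i<j$, the vector $v_i-v_j=(\lambda_j+s)x_j-(\lambda_i+s)x_i$ can be written
in two ways:
\begin{align}
v_i-v_j&=(\lambda_i+s)(x_j-x_i)+(\lambda_j-\lambda_i)x_j,\label{eq:id1}\\
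v_i-v_j&=(\lambda_j+s)(x_j-x_i)+(\lambda_j-\lambda_i)x_i.\label{eq:id2}
\end{align}
Since $v_i\notin v_j+\lambda_j\inter K$, identity \eqref{eq:id1} gives
\[
\lambda_j\leq\norm{v_i-v_j}_K\leq
(\lambda_i+s)\norm{x_j-x_i}_K+\lambda_j-\lambda_i,
\]
and hence
\begin{equation}\label{eq:lower}
\norm{x_j-x_i}_L\geq\norm{x_j-x_i}_K\geq\rho_i.
\end{equation}
Since the two members meet, $v_i-v_j\in\lambda_jK-\lambda_iK$. So identity
\eqref{eq:id2} and the convexity of $K$ give
\[
(\lambda_j+s)(x_j-x_i)\in\lambda_jK-\lambda_iK-(\lambda_j-\lambda_i)K
=\lambda_j(K-K),
\]
and hence
\begin{equation}\label{eq:upper}
\norm{x_j-x_i}_D\leq2\rho_j.
\end{equation}

Let $N=\lceil\log(1+s)/\log(1+\eps)\rceil$. The $N$ intervals $[r,(1+\eps)r)$
with $r=(1+\eps)^{-k}$, $k=1,\dots,N$, cover $[\frac1{1+s},1)$. If $\rho_i$ and
$\rho_j$ lie in the same interval and $i\neq j$, then \eqref{eq:lower} and
\eqref{eq:upper} give $\norm{x_j-x_i}_L\geq r$ and
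$\norm{x_j-x_i}_D\leq2(1+\eps)r$. Thus each interval contains $\rho_i$ for at
most $P(K,2(1+\eps))$ indices $i$. This proves \eqref{eq:main}.

Now take $\eps=1/d$. From $\log(1+\frac1d)\geq\frac1{d+1}$ and
$2\log(1+s)\geq1$ we get $N\leq(d+3)\log(1+s)$, which gives
\eqref{eq:general}. If $s=1$, then $N\leq d$ because $(1+\frac1d)^d\geq2$,
which gives \eqref{eq:symmetric}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sym} and~\ref{thm:nonsym}]
Translate $K$ so that the reference point is $o$. As
$(3+\frac2d)^d\leq e^{2/3}3^d<2\cdot3^d$, Lemma~\ref{lem:volume} yields
\[
P\left(K,2(1+\tfrac1d)\right)\leq2\cdot3^d\,\frac{\vol(D)}{\vol(L)}
=2\left(\frac32\right)^d\frac{\vol(K-K)}{\vol(K\cap-K)}.
\]
Substituting this into \eqref{eq:symmetric} gives Theorem~\ref{thm:sym}, and
substituting it into \eqref{eq:general} gives the first bound of
Theorem~\ref{thm:nonsym}. For the second bound we use $s(K)\leq d$ and the same
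two volume inequalities as \cite{NPS17}: that of Rogers and Shephard
\cite{RS57}, $\vol(K-K)\leq\binom{2d}{d}\vol(K)$, and that of Milman and Pajor
\cite[Corollary~3]{MP00}, $\vol(K)\leq2^d\vol(K\cap-K)$ when $o$ is the centroid
of $K$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:sym} does not even need the Brunn--Minkowski inequality. For
$o$-symmetric $K$, Lemma~\ref{lem:volume} also follows from an argument of
Danzer and Gr\"unbaum \cite{DG62}, as in \cite[Lemma~1]{P17}. Let $r=1$ and
$C=\conv T$. We may assume that $C$ is $d$-dimensional, since otherwise we can
work in its affine hull. As $\inter C-\inter C\subseteq\lambda\inter K$, the
sets $\lambda x+\inter C$, $x\in T$, are disjoint. They all lie in
$(\lambda+1)C$, so $\card{T}\leq(\lambda+1)^d$.
\end{rem}

\end{document}
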